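# Sharp symmetry, symmetry breaking and uniqueness for Willmore surfaces of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which reflection-symmetric Dirichlet data force every Willmore surface of revolution spanning them to be symmetric. All other data admit infinitely many nonsymmetric solutions. Nevertheless, energy minimisers are always symmetric. We also construct nonsymmetric graph solutions, and we prove uniqueness of the minimiser for a range of data that includes horizontal clamping.

## 1. Introduction

Let $\gamma=(x,y):[0,L]\to\mathbb H=\{y>0\}$ be parametrised by hyperbolic arclength. Write $\gamma'=y(\cos\phi,\sin\phi)$, so that the curvature is $\kappa=\phi'+\cos\phi$. The surface obtained by rotating $\gamma$ about the $x$-axis has Willmore energy
$$\mathcal W=\tfrac\pi2\,\mathcal E-2\pi[\sin\phi]_0^L,\qquad \mathcal E=\int_0^L\kappa^2\,ds .$$
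It is a Willmore surface if and only if $\gamma$ is an *elastica*, that is, $\kappa''=\kappa-\frac12\kappa^3$. Then
$$\mu=\kappa^2-\tfrac14\kappa^4-\kappa'^2\le1$$
is constant. The elastica is *orbitlike* if $0<\mu<1$ and *wavelike* if $\mu<0$.

Up to scaling, the symmetric Dirichlet problem with distinct boundary circles asks for an elastica, of any length $L$, with
$$\gamma(0)=(-1,\alpha),\quad\gamma(L)=(1,\alpha),\quad\phi(0)\equiv\phi_0,\quad\phi(L)\equiv-\phi_0\pmod{2\pi}.\tag{D}$$
A solution is *symmetric* if $\gamma(L-s)=R\gamma(s)$, where $R(x,y)=(-x,y)$. A *minimiser* minimises $\mathcal E$, equivalently $\mathcal W$, among all immersed $W^{2,2}$ curves satisfying (D). Minimisers are smooth elasticae. Put
$$h=\cos\phi_0-\alpha\sin\phi_0,\qquad c=\frac{\alpha\cos\phi_0+\sin\phi_0}{\sqrt{1+\alpha^2}} .$$
*Horizontal clamping* is the case $\phi_0=0$, for which $h=1$ and $c>0$.

### Known results

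Mandel [M, Theorem 2] proved that orbitlike solutions with $\pm\kappa>0$ are symmetric if $\pm h\notin(0,2)$. His nonsymmetric solutions [M, Theorem 3] are closed curves, so their two boundary circles coincide.

For horizontal clamping, Eichmann and Koeller [EK, Theorems 1.1 and 3.9] proved that least-energy graphs are symmetric, and that nonsymmetric solutions, if there are any, have $\mathcal E>8$.

Even graph solutions were constructed by minimisation in [DDG, DFGS], and solutions need not be unique [E]. Existence of minimisers was proved in [EG, S, ES], in [ES] for all Dirichlet data apart from one degenerate case. We use the following special case of [S]: *if $\inf\mathcal E<8$, then the infimum is attained.*

To my knowledge, [M] and [EK] are still the best results on symmetry, and uniqueness of the minimiser was unknown even for horizontal clamping.

### New results

**Theorem 1 (the exact symmetry region).** All solutions of (D) are symmetric if and only if
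$$c\le0\quad\text{and}\quad |h|\notin\big(0,\sqrt{2+2|c|}\,\big).$$
More precisely:

- (a) A nonsymmetric orbitlike solution with $\pm\kappa>0$ exists if and only if $\pm h\in(0,\sqrt{2+2|c|})$. In that case there are infinitely many.
- (b) If $c>0$, there are infinitely many nonsymmetric embedded wavelike solutions.
- (c) There are always infinitely many symmetric solutions.

Part (a) is the sharp form of Mandel's theorem.

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals, let $k_*=0.9089\ldots$ solve $\mathbf K=2\mathbf E$, and put
$$\mathcal E_*=16\,\mathbf E(k_*)\sqrt{2k_*^2-1}=14.99\ldots$$

**Theorem 2 (energy gap and minimisers).** For all $\alpha$ and $\phi_0$:

- (a) Every nonsymmetric solution has $\mathcal E>\mathcal E_*$. If it is orbitlike, then $\mathcal E>16$.
- (b) Every minimiser is symmetric.

The constant 16 is optimal among constants independent of the data.

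**Theorem 3 (graphs).** Consider solutions that are graphs of smooth functions $u$ with $u(\pm1)=\alpha$ and $u'(-1)=-u'(1)=\beta$.

- (a) If $\alpha\beta\le1$, every such solution is even, whatever its energy.
- (b) For every sufficiently large $\alpha$, there is an open interval of slopes $\beta$ admitting such a solution that is not even.

Call a curve *star-shaped* if $(x/y)'>0$ along it.

**Theorem 4 (uniqueness).**

- (a) Problem (D) has at most one star-shaped solution.
- (b) If $c>0$ and $|h|\le1$, there is exactly one minimiser, and it is star-shaped. If also $h\ge0$, it is an even graph.

In particular, for horizontal clamping the minimiser of [DDG] is unique, even among all immersed profile curves.

I do not determine the best universal constant in Theorem 2(a), which lies in $[\mathcal E_*,16]$, nor all data admitting nonsymmetric graphs.

## 2. Preliminaries

Use the hyperboloid model, with $\langle X,X\rangle=-X_0^2+X_1^2+X_2^2$, through
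$$(x,y)\mapsto\frac1y\Big(\frac{x^2+y^2+\rho^2}{2\rho},\ x,\ \frac{x^2+y^2-\rho^2}{2\rho}\Big),\qquad\rho=\sqrt{1+\alpha^2}.$$
Then $R$ is the reflection along $e_1=(0,1,0)$, and $x/y=\langle\gamma,e_1\rangle$. The Frenet frame $F=(\gamma,T,N)$ has determinant 1 and satisfies
$$\gamma'=T,\qquad T'=\gamma+\kappa N,\qquad N'=-\kappa T.$$
Along an elastica, differentiation shows that the *momentum*
$$M=2\kappa\gamma-2\kappa'T+\kappa^2N\tag{1}$$
is constant, with $\langle M,M\rangle=-4\mu$. It represents the Killing field of Langer and Singer [LS]. An elastica is determined by $F(0)$ and $M$. We extend all elasticae to $\mathbb R$.

We recall the classification from [LS]; see also [M, §3].

- If $\mu=1$, the curve is a circle.
- If $\mu=0$, it is a geodesic or is congruent to the catenary $(s,\cosh s)$, which has $\kappa=2\operatorname{sech}s$ and total energy 8.
- If $0<\mu<1$, the level set of $\mu$ in the $(\kappa,\kappa')$-plane consists of two periodic orbits, one for each sign of $\kappa$.
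- If $\mu<0$, the level set is one periodic orbit.

In the last two cases let $P$ be the least period of $\kappa$. The critical points of $\kappa$ are $P/2$ apart, and $\kappa$ is even about each. A wavelike $\kappa$ vanishes exactly midway between them and is odd about its zeros.

For $\mu\ne0$ put $\varepsilon=\sqrt{|\mu|}$ and $A=\sqrt{\kappa^2-\mu}/\varepsilon>0$. In a suitable orthonormal basis $U_0,U_1,U_2$ of determinant 1,
$$\begin{aligned}
\mu>0:&\quad M=2\varepsilon U_0,&\gamma&=\tfrac\kappa\varepsilon U_0+A(\cos\vartheta\,U_1+\sin\vartheta\,U_2),\\
\mu<0:&\quad M=2\varepsilon U_2,&\gamma&=A(\cosh\vartheta\,U_0+\sinh\vartheta\,U_1)-\tfrac\kappa\varepsilon U_2 .
\end{aligned}\tag{2}$$
The identity $\det(\gamma,T,M)=\kappa^2$ gives
$$\vartheta'=\frac{\varepsilon\kappa^2}{2(\kappa^2-\mu)}.\tag{3}$$
So $\vartheta$ is strictly increasing, and wavelike elasticae are embedded. Let $\Delta=\int_0^P\vartheta'\,ds$. Below, $k$ is the elliptic modulus of $\kappa$ as in [M, §3].

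**Orbitlike facts.** By [LS, Proposition 5.3], reproved in [M, §5], $\Delta$ increases strictly from $\pi$ to $\sqrt2\pi$ as $\mu$ runs through $(0,1)$. Also
$$\int_0^P\kappa^2\,ds=\frac{8\mathbf E(k)}{\sqrt{2-k^2}}>8,\tag{4}$$
because a quarter ellipse is longer than its chord. As $\mu\to0$, we have $k\to1$, so this integral tends to 8 and $P\to\infty$.

**Wavelike facts.** Here $\kappa$ is a translate of $\frac{2k}{\sqrt{2k^2-1}}\operatorname{cn}\frac{s}{\sqrt{2k^2-1}}$. Hence
$$\int_0^P\kappa^2\,ds=16\,\frac{\mathbf E-(1-k^2)\mathbf K}{\sqrt{2k^2-1}}\ge\mathcal E_*,\tag{5}$$
since the $k$-derivative of this expression is $16k(\mathbf K-2\mathbf E)(2k^2-1)^{-3/2}$.

Let $a=\max\kappa$, so that $a^2=2+2\sqrt{1+\varepsilon^2}$. Then
$$\int_0^P|\kappa|\,ds=4\int_0^a\frac{\kappa\,d\kappa}{\sqrt{1-\mu-(\kappa^2/2-1)^2}}<4\pi.$$
By (3), $\vartheta'\le|\kappa|/4$ and $\vartheta'\le a|\kappa|/(2\varepsilon)$. Therefore
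$$\Delta<\pi,\qquad\Delta\to0\ \text{ as }\mu\to-\infty.\tag{6}$$
At the zeros of $\kappa$ we have $\gamma\perp M$ and $T=-\operatorname{sign}(\kappa')U_2$. So at these points the curve crosses its *axis*, the geodesic $M^\perp$, perpendicularly and in alternating directions.

**Even elasticae.** Suppose $\kappa'(0)=0$, normalise $\vartheta(0)=0$, and put
$$g=\langle\gamma,T(0)\rangle,\qquad n=-\langle N,T(0)\rangle.$$
Then $g=A\sin\vartheta$ if $\mu>0$, $g=A\sinh\vartheta$ if $\mu<0$, and $g=s/\cosh s$ for the catenary. The Frenet equations and $\langle M,T(0)\rangle=0$ give
$$n'=\kappa g',\qquad g''=g-\kappa n,\qquad\kappa^2n=2\kappa g-2\kappa'g'.\tag{7}$$
In the wavelike case,
$$g'=0,\quad g=\sinh\vartheta,\quad n=-\operatorname{sign}(\kappa')\cosh\vartheta\qquad\text{where }\kappa=0.\tag{8}$$
If $T(0)=e_1$, then in the half-plane
$$g=x/y,\qquad g'+in=(1+ig)e^{i\phi}.\tag{9}$$

## 3. Proof of Theorem 1

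Put $S=1/\alpha$, $C=\sqrt{1+S^2}$ and $\sigma=hS/C$. Then $c^2+\sigma^2=1$. The initial and final frames $F_-$, $F_+$ prescribed by (D) are
$$\gamma_\pm=(C,\pm S,0),\quad T_\pm=(\pm cS,\,cC,\,\pm\sigma),\quad N_\pm=(-\sigma S,\,\mp\sigma C,\,c).\tag{10}$$

### Admissible momenta

For $M=(m_0,m_1,m_2)$ define
$$\kappa_\pm=-\tfrac12\langle M,\gamma_\pm\rangle,\qquad\kappa'_\pm=-\tfrac12\langle M,T_\pm\rangle.$$
Call $M$ *admissible* if $\langle M,N_\pm\rangle=\kappa_\pm^2$ for both signs. By (1), the momentum of a solution is admissible. Write $\kappa_\pm=p\pm q$. Then
$$m_0=\frac{2p}C,\qquad m_1=-\frac{2q}S,\qquad\frac{\kappa'_++\kappa'_-}2=\frac{cC}S\,q.\tag{11}$$
Subtracting and adding the two conditions shows that admissibility is equivalent to
$$q(p-h)=0,\qquad cm_2=p^2+q^2-2p\sigma S/C.\tag{12}$$
The first equation also underlies Mandel's proof.

If $\gamma$ is a solution, then $R\gamma(L-\cdot)$ has the same initial frame and has momentum $RM$. Hence **a solution is symmetric if and only if $q=0$.**

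Suppose $q\ne0$, so that $p=h$. The parameter $v=S^2(\sigma^2-q^2)$ ranges over $(-\infty,S^2\sigma^2)$. Equations (11) and (12) become
$$cm_2=\frac{\sigma^2-v}{S^2},\qquad4\mu=\frac{4v}{S^4}-m_2^2,\tag{13}$$
and so
$$4c^2S^4\mu=\big(v-(1-|c|)^2\big)\big((1+|c|)^2-v\big).\tag{14}$$
Finally, $h^2=1-c^2+\sigma^2/S^2$ and $\sigma^2=(1-|c|)(1+|c|)$ give
$$0<h^2<2+2|c|\iff S|\sigma|>1-|c|.\tag{15}$$

### From momenta to solutions

Let $M$ be admissible with $0<\mu<1$ or $\mu<0$. Let $\gamma$ be the elastica with initial frame $F_-$ and momentum $M$.

The points $(\kappa_\pm,\kappa'_\pm)$ lie on the same periodic orbit. Indeed, they have the same $\mu$, and if $M$ is timelike then $\kappa_+$ and $\kappa_-$ have the same sign. So $(\kappa,\kappa')=(\kappa_+,\kappa'_+)$ at some times $L_0+jP$, $j\in\mathbb Z$.

By (1), the orientation-preserving isometry taking $F(L_0+jP)$ to $F_+$ fixes $M$. It is therefore a shift of the coordinate $\vartheta$ in (2). Let $\Theta$ be the $\vartheta$-coordinate of $\gamma_+$ minus that of $\gamma_-$, and let $\delta=\vartheta(L_0)-\vartheta(0)$. The arc of length $L_0+jP>0$ solves (D) exactly when
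$$\delta+j\Delta=\Theta\qquad(\text{modulo }2\pi\text{ if }\mu>0).\tag{16}$$
Along a path of such momenta, $L_0$, $\delta$ and $\Theta$ can be chosen continuously.

**Lemma 5.** A continuous path of admissible momenta on which $\mu$ is positive and nonconstant contains the momenta of infinitely many orbitlike solutions.

*Proof.* Pass to a compact subpath on which $0<\mu<1$ and whose ends have different values of $\mu$, hence of $\Delta$. For every large $j$, the values of $\delta+j\Delta-\Theta$ at the two ends differ by more than $2\pi$. So (16) holds somewhere on the subpath. The resulting lengths tend to infinity with $j$. ∎

### Conclusion of the proof

*(a).* If $c\ne0$, then (14) shows that an admissible $M$ with $q\neq0$ and $\mu>0$ exists exactly when $S^2\sigma^2>(1-|c|)^2$. In that case, varying $v$ gives a path as in Lemma 5.

If $c=0$, then (13) forces $v=1$. This is possible exactly when $S>1$, which is again (15). Now $m_2$ is free, and varying it near 0 gives the path.

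In both cases $\kappa$ has the sign of $p=h$.

*(b).* Let $c>0$, $p=h$ and $q\to\infty$. By (13), $m_2\sim q^2/c$, $\mu\to-\infty$ and $2\varepsilon\sim m_2$. So the values $A_\pm$ of $A$ at $\gamma_\pm$ tend to 1. Computing $\det(\gamma_-,\gamma_+,M)$ from (2) and from (10) gives, whenever $\mu<0$,
$$\varepsilon A_-A_+\sinh\Theta=CS\,m_2.\tag{17}$$
Thus $\sinh\Theta\to2CS>0$.

As $q\neq0$, we may take $0<L_0<P$, so that $0<\delta<\Delta$. By (6), the continuous function $(\Theta-\delta)/\Delta$ tends to $+\infty$. It therefore takes every large integer value, and each such value gives a nonsymmetric wavelike solution.

*(c).* Take $q=0$. If $c\ne0$, then
$$4\mu=p^2\Big(\frac4{C^2}-\frac{(p-2\sigma S/C)^2}{c^2}\Big),$$
which is positive and nonconstant for $p\ne0$ near $2\sigma S/C$. If $c=0$, take $p=2\sigma S/C$ and vary $m_2$ near 0. Apply Lemma 5.

*The equivalence.* By (a) and (b), it remains to exclude nonsymmetric solutions when $c\le0$ and $S|\sigma|\le1-|c|$. Such a solution would have
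$$v<(1-|c|)^2\le\sigma^2.$$
By (13), $cm_2>0$, so $c<0$ and $m_2<0$. By (14), $\mu<0$. Then (17) gives $\Theta<0$, although $\vartheta$ increases along the curve. This is a contradiction. ∎

**Remark (coinciding boundary circles).** If both endpoints are $(0,\alpha)$, then after a dilation (10) holds with $S=0$, $C=1$, $c=\cos\phi_0$ and $\sigma=-\sin\phi_0$. Admissibility forces $\sigma m_1=0$. So all solutions are symmetric unless $\sin\phi_0=0$. Up to reflection, this exception is Mandel's example.

## 4. Nonsymmetric solutions slide

The key observation is that a nonsymmetric solution can be slid along its elastica while its boundary data stay symmetric about a moving mirror. This is a hyperbolic version of the bicycle correspondence, whose relation to Euclidean elasticae is discussed in [BLPT]. We treat reflections and half-turns together.

Fix an elastica, $L>0$ and $\eta\in\{1,-1\}$. Define
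$$p(s)=\frac{\eta\kappa(s+L)+\kappa(s)}2,\qquad q(s)=\frac{\eta\kappa(s+L)-\kappa(s)}2,$$
and assume $q\not\equiv0$. Both $p+q$ and $p-q$ solve the elastica equation with the same $\mu$. Hence
$$p''=p\Big(1-\frac{p^2+3q^2}2\Big),\qquad p'q'=pq\Big(1-\frac{p^2+q^2}2\Big).$$
It follows that $z=p'/q$ satisfies $z'=-pq$. In particular, this quotient of analytic functions has no poles, and
$$(z+ip)'=iq(z+ip).\tag{18}$$
Put $V=\gamma+zT+pN$. Then $\Lambda=\langle V,V\rangle=z^2+p^2-1$ is constant. Using $\kappa=p-q$, we find
$$V'=zV-\Lambda T.$$
If $\Lambda\ne0$, define $R_sX=X-2\Lambda^{-1}\langle X,V(s)\rangle V(s)$.

**Lemma 6 (sliding).** If $\Lambda\neq0$ and
$$F(s+L)=\big(\eta R_s\gamma(s),\,-\eta R_sT(s),\,R_sN(s)\big)\tag{19}$$
holds for one $s$, then it holds for all $s$.

*Proof.* We have
$$R_s\gamma=\gamma+\tfrac2\Lambda V,\qquad R_sT=T-\tfrac{2z}\Lambda V,\qquad R_sN=N-\tfrac{2p}\Lambda V.$$
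Differentiation gives $(R_s\gamma)'=-R_sT$ and $(R_sN)'=(p+q)R_sT$. The right side of (19) is orthonormal. So it solves the Frenet system with curvature $\eta(p+q)=\kappa(s+L)$, as does the left side. ∎

Now suppose that $\kappa$ is even or odd.

- If $\kappa$ is even, put $e=T(0)$ and $\eta=1$.
- If $\kappa$ is odd, put $e=\gamma(0)$ and $\eta=-1$.

Let $R_e$ be the reflection along $e$. Uniqueness for the Frenet system gives
$$F(s)=(\eta R_e\gamma,\,-\eta R_eT,\,R_eN)(-s).\tag{20}$$
Since $(\kappa\gamma+N)'=\kappa'\gamma$, we can define an odd function by
$$f(s)=\langle\kappa\gamma+N,e\rangle=\int_0^s\kappa'\langle\gamma,e\rangle .$$
In the even case, $f=\kappa g-n$ and $f'=\kappa'g$.

**Lemma 7.** Suppose $\ell>0$, $f(\ell)=0$ and $\kappa'(\ell)\ne0$. Put $L=2\ell$. Then $q$ has a simple zero at $-\ell$, the vector $V(-\ell)$ is parallel to $e$, and (19) holds for all $s$.

*Proof.* At $s=-\ell$ we have $q=0$, $p=\kappa$ and $q'=-\kappa'\ne0$. Differentiating $p'=qz$ there gives $-\kappa'z=\kappa-\kappa^3/2$.

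It follows that $V(-\ell)$ is orthogonal to $M$ and to $(\kappa\gamma+N)(-\ell)$. These two vectors are independent because $\kappa'\ne0$, and $e$ is also orthogonal to both. So $V(-\ell)$ is a nonzero multiple of $e$. Now (20) gives (19) at $-\ell$, and Lemma 6 applies. ∎

In the even case of Lemma 7, the end data of every arc $\gamma|_{[s,s+2\ell]}$ are exchanged by the reflection $R_s$. After an orientation-preserving isometry, the arc therefore solves a problem (D). It is nonsymmetric if $q(s)\ne0$. By (10),
$$e_1/S=\gamma_-+\tfrac CS(cT_-+\sigma N_-).\tag{21}$$
Comparing with $V$ identifies its data:
$$1/\alpha=\Lambda^{-1/2}=|g(\ell)|,\qquad\tfrac CS(c+i\sigma)=(z+ip)(s).\tag{22}$$

**Proposition 8.** A nonsymmetric solution of (D) is either wavelike with $L>P$ or orbitlike with $L>2P$.

*Proof.* Take $\eta=1$. By Section 3, $q(0)\ne0$, $p(0)=\sigma C/S$ and $z(0)=cC/S$. By (21), $V(0)=e_1/S$. Hence (19) holds at $s=0$, and so for all $s$.

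The curvature is nonconstant. After shifting the parameter and reflecting if necessary, it has a positive maximum at 0. Let $\ell=L/2$. Both $R_{-\ell}$ and $R_e$ map $\gamma(-\ell)$ to $\gamma(\ell)$. These two points differ, because $\langle V,\gamma\rangle=-1$. Hence $e$ is parallel to $V(-\ell)$. Since $q(-\ell)=0$, the latter is orthogonal to $(\kappa\gamma+N)(-\ell)$. Thus $f(\ell)=0$.

For the catenary, $f'=\kappa'g<0$ on $(0,\infty)$, so this case cannot occur. For a wavelike elastica, $f'<0$ on $(0,P/2)$, so $\ell>P/2$.

For an orbitlike elastica, $\Delta/2<\pi<\Delta<2\pi$. So $g$ has exactly one zero $s_0$ in $(0,P]$. It lies in $(P/2,P)$, and $g'(s_0)<0<\kappa'(s_0)$. The function $f$ decreases on $(0,P/2)$, increases on $(P/2,s_0)$ and decreases on $(s_0,P)$. By (7),
$$f(s_0)=\frac{2\kappa'g'}{\kappa^2}(s_0)<0.$$
Thus $f<0$ on $(0,P]$, and $\ell>P$. ∎

## 5. Proof of Theorem 2

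Part (a) follows from Proposition 8, (4) and (5). Part (b) follows from Proposition 8, part (a) and the next two lemmas. The first lemma uses the familiar comparison with spheres joined by catenoid necks; compare [ES].

**Lemma 9.** For any Dirichlet data, $\inf\mathcal E\le16$.

*Proof.* Let $\xi,\zeta$ be the initial and final unit tangent vectors. We measure closeness of such vectors in the Sasaki metric.

First suppose that the geodesic rays of $\xi$ and $-\zeta$ have the same ideal endpoint. Far out, these rays have tangent vectors $\xi_1$ and $-\zeta_1$ that are arbitrarily close to each other. The catenary arc $(s,\cosh s)$, $|s|\le j$, has energy less than 8. The distance between its final tangent vector and the negative of its initial one tends to 0 as $j\to\infty$.

Follow the first ray to $\xi_1$, and then a congruent copy of this catenary arc. We arrive arbitrarily close to $\zeta_1$. A $C^2$-small perturbation of a unit geodesic segment then joins the geodesic leading to $\zeta$, at arbitrarily small cost. So $\inf\mathcal E\le8$ in this case.

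If the two ideal endpoints differ, apply this construction twice, passing through the geodesic that joins them. ∎

The second lemma is a Maxwell point argument, of the kind used by Sachkov [Sa] for Euclidean elasticae.

**Lemma 10.** A wavelike arc of length at least $P$ does not minimise $\mathcal E$ for its own Dirichlet data.

*Proof.* Shift the parameter so that $\kappa$ is odd and positive on $(0,P/2)$, and take $\vartheta(0)=0$. Then $\langle\gamma,e\rangle=-A\cosh\vartheta$, so $f(P/4)<0$. Since $\kappa$ is even about $P/4$,
$$f(P/2)=\int_0^{P/4}\kappa'A\,\big(\cosh\vartheta(P/2-s)-\cosh\vartheta(s)\big)\,ds>0.$$
So Lemma 7 applies with $\eta=-1$ and some $\ell\in(P/4,P/2)$. Here $\Lambda<0$, so each $-R_s$ is a half-turn of $\mathbb H$.

As $2\ell<P$, we can choose $[s,s+2\ell]$ in the interior of the given arc with $q(s)\ne0$. Replace this subarc by
$$t\mapsto-R_s\gamma(2s+2\ell-t).$$
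By (19), the new curve is $C^1$. It has the same data and the same energy. Its curvature jumps at $s$ by $2q(s)\neq0$, so it is not a minimiser. Hence neither is the original arc. ∎

### Optimality of 16

Take orbitlike elasticae with a positive maximum of $\kappa$ at 0, and let $\mu\to0$. Then $m=\min\kappa$ satisfies $\mu=m^2-m^4/4$, so $m/\varepsilon\to1$. At $3P/2$ we have $\kappa=m$, $\kappa'=0$ and $A=m^2/(2\varepsilon)$. By (7) and $\Delta\to\pi$,
$$f(3P/2)=\Big(m-\frac2m\Big)\frac{m^2}{2\varepsilon}\sin\frac{3\Delta}2\to1.$$

Fix $d>0$. Since $|\kappa'|\le\kappa$ and $|g|\le\kappa/\varepsilon$, we have $|f'|\le m^2e^{2d}/\varepsilon\to0$ on $[3P/2-d,3P/2]$. We saw above that $f(P)<0$. So for small $\mu$, $f$ has a zero $\ell\in(P,3P/2-d)$.

Lemma 7 now gives nonsymmetric solutions that are subarcs of $\gamma|_{[-P+d,\,2P-d]}$. Their energy is at most
$$3\int_0^P\kappa^2-2\int_0^d\kappa^2\ \longrightarrow\ 24-8\tanh d,$$
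because $\kappa\to2\operatorname{sech}$ locally uniformly. Letting $d\to\infty$ finishes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

### Part (a)

Let a nonsymmetric solution be a graph. We show that $h<0$. Since $h=(1-\alpha\beta)/\sqrt{1+\beta^2}$, this proves (a).

Suppose it is orbitlike. The null vector $\gamma+T$ represents the forward ideal endpoint of the tangent geodesic. By (2), its projection to the $(U_1,U_2)$-plane is $(A+A'+iA\vartheta')e^{i\vartheta}$. The first factor is $P$-periodic and lies in the upper half-plane. So over two periods the argument increases by $2\Delta>2\pi$. As $L>2P$, the endpoint passes through every ideal point, including $\infty$. There the tangent is vertical, which is impossible.

So the solution is wavelike with $L>P$, and $\kappa$ has at least two zeros in $(0,L)$. At its zeros the graph crosses the axis perpendicularly, in alternating directions. A graph meets a vertical line at most once, so the axis is a semicircle. Let $(x_c,0)$ be its centre.

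As $x$ increases along the graph, an inward crossing has $x<x_c$ and $u'<0$. An outward crossing has $x>x_c$ and $u'>0$. Hence there are exactly two crossings in $[0,L]$, first inward and then outward.

Between them $u$ has a local minimum, where $\kappa=1+uu''>0$. So $\kappa$ is positive between its two zeros and negative at both endpoints. By (12), $2h=\kappa(0)+\kappa(L)<0$.

### Part (b)

For $a>2$, take the wavelike elastica with
$$\gamma(0)=(0,1),\quad\phi(0)=0,\quad\kappa(0)=a,\quad\kappa'(0)=0.$$
We have $f(P/2)<0$ and $f'>0$ on $(P/2,3P/4)$. By (8), $f(3P/4)\ge1$. So $f$ has a unique zero $\ell\in(P/2,3P/4)$, and it depends continuously on $a$.

*Claim: for large $a$, $|\phi|<\pi/2$ on $[-\ell,\ell]$.* Since $\phi$ is odd, it suffices to consider $[0,\ell]$.

As $a\to\infty$, the function $\kappa(t/a)/a$ converges locally in $C^1$ to the solution of
$$\bar\kappa''=-\bar\kappa^3/2,\qquad\bar\kappa(0)=1,\quad\bar\kappa'(0)=0.$$
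Also $aP$ converges to the period $\bar P$ of $\bar\kappa$, and $\phi(t/a)\to\Phi(t)=\int_0^t\bar\kappa$ locally uniformly. We have $e^{i\Phi}=\bar\kappa^2-2i\bar\kappa'$, since both sides solve $Z'=i\bar\kappa Z$, $Z(0)=1$. Hence $\Phi>-\pi/2$ on $[0,3\bar P/4)$, and $\Phi(\bar P/4)=\pi/2$.

On $[0,3P/4]$ we have $|\kappa'|\le a^2/2$ and $0\le g\le\sinh s=O(1/a)$. So $f'=O(a)$. Since $f(3P/4)\ge1$, the quantity $a(3P/4-\ell)$ stays bounded away from 0. Thus $\phi>-\pi/2$ on $[0,\ell]$ for large $a$.

By (8), (9) and $\phi(P/4)\to\pi/2$, for large $a$ we have
$$\phi(P/4)=\pi/2-\arctan g(P/4)<\pi/2.$$
Wherever $\phi=\pi/2$, we have $\phi'=\kappa$. So this level can be met only upwards on $[0,P/4)$ and only downwards on $(P/4,\ell]$. Since $\phi(P/4)<\pi/2$, it is never met. This proves the claim.

By Lemma 7, for $s\ne-\ell$ close to $-\ell$, the arc $\gamma|_{[s,s+2\ell]}$ is nonsymmetric, while its data are symmetric about a geodesic close to the $y$-axis. An isometry close to the identity moves this geodesic to the $y$-axis. By the claim, the image is still a graph. A dilation puts it over $[-1,1]$.

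By (22), $\alpha=1/g(\ell)$. This is independent of $s$, is continuous in $a$, and tends to infinity with $a$. So every large $\alpha$ occurs. By (18) and (22), the angle $\arg(c+i\sigma)=\arctan(1/\alpha)-\phi_0$ has $s$-derivative $q(s)\ne0$. So $\beta=\tan\phi_0$ covers an open interval. ∎

## 7. Proof of Theorem 4

### Part (a)

*A star-shaped solution is symmetric.* Star-shapedness means $\langle T,e_1\rangle>0$. Suppose the solution is nonsymmetric, and apply Proposition 8.

In the wavelike case, the arc contains two consecutive zeros of $\kappa$, and $T$ takes opposite values there. In the orbitlike case, it contains three consecutive critical points of $\kappa$. At each of them $T=-\sin\vartheta\,U_1+\cos\vartheta\,U_2$, so the three tangents satisfy
$$T_1+T_3=2\cos(\Delta/2)\,T_2,\qquad\cos(\Delta/2)<0.$$
Both cases contradict $\langle T,e_1\rangle>0$.

*Reduction to a first-order functional.* On the right half of a symmetric star-shaped curve, write
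$$g=\sinh t,\qquad g'+in=e^{i\omega}\cosh t,\qquad|\omega|<\pi/2,$$
which is possible by (9). Then $t'=\cos\omega$, so $t\in[0,r]$ is a parameter, where $\sinh r=S$. Let a dot denote $d/dt$, and put $\tau=\tanh t$. From $n'=\kappa g'$ we get $\kappa=\dot\omega\cos\omega+\tau\sin\omega$.

The boundary conditions become $\omega(0)=0$ and $e^{i\omega(r)}=c+i\sigma$. Conversely, any such function $\omega$ determines a symmetric star-shaped curve up to dilation, and exactly one dilate satisfies (D). Its energy is given by
$$\frac{\mathcal E}2=\int_0^r\frac{\big(\frac d{dt}\sin\omega+\tau\sin\omega\big)^2}{\cos\omega}\,dt.\tag{23}$$
Substitute $w=\int_0^\omega\sqrt{\cos\theta}\,d\theta$, as is done for Euclidean elastic graphs in [DG]. Expanding the square and integrating the mixed term by parts gives
$$\frac{\mathcal E}2=\int_0^r\big(\dot w^2+Q(t,w)\big)\,dt-2c\tanh r,$$
where
$$Q=\tau^2(\sec\omega-\cos\omega)+2(1-\tau^2)\cos\omega.$$
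A star-shaped solution therefore satisfies $2\ddot w=Q_w$.

*Strict convexity.* Put $Y=\tan^2\omega$. Using $\partial_w=(\cos\omega)^{-1/2}\partial_\omega$, we find
$$\partial_w^2\cos\omega=-1-\tfrac12Y,\qquad\partial_w^2\sec\omega=1+\tfrac72Y+\tfrac52Y^2.$$
Hence
$$Q_{ww}=4\tau^2-2+(5\tau^2-1)Y+\tfrac52\tau^2Y^2\ \ge\ 4\tau^2-2-\frac1{10\tau^2}.$$

Let $\psi=w_1-w_2$ be the difference of two solutions, so $\psi(0)=\psi(r)=0$. Test the difference of their equations with $\psi$. Then use Hardy's inequality $\int\dot\psi^2\ge\int\psi^2/(4t^2)$ and $t^{-2}\ge\sinh^{-2}t=\tau^{-2}-1$. This gives
$$0=\int_0^r2\dot\psi^2+\big(Q_w(t,w_1)-Q_w(t,w_2)\big)\psi\,dt\ \ge\ \int_0^r\Big(\frac2{5\tau^2}+4\tau^2-\frac52\Big)\psi^2\,dt.$$
The last bracket is at least $2\sqrt{8/5}-5/2>0$. So $\psi=0$, which proves (a).

### Part (b)

*Existence.* For horizontal clamping we use the comparison curve of [DDG]. Let $u=\alpha\cosh((x-1)/\alpha)$. The function $x+uu'$ changes sign on $[0,1]$, so it has a zero $x_0\in(0,1)$. On $[0,x_0]$, replace $u$ by the tangent circle centred at the origin, and extend evenly.

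The resulting curve is star-shaped, since $u'\le0$ on $[0,1]$. It consists of a geodesic arc and two proper parts of half-catenaries, so $\mathcal E<8$.

For general data with $c>0$ and $|h|\le1$, replace $\sin\omega$ by $h\sin\omega$. This produces the required end value $hS/C=\sigma$ and does not increase (23). So $\inf\mathcal E<8$, and a minimiser exists by [S].

*Every minimiser is star-shaped.* By Theorem 2 it is symmetric. Parametrise it on $[-\ell,\ell]$, so that $\kappa$ is even and $T(0)=\pm e_1$. The geodesic case is immediate. Otherwise we may assume $\kappa(0)>0$. Indeed, the reflection $X_2\mapsto-X_2$ changes the signs of $\kappa$ and $h$ and preserves $c$ and star-shapedness.

First, $g>0$ on $(0,\ell]$:

- For $\mu\le0$, this follows from the formulas for $g$.
- For $0<\mu<1$, (4) gives $\ell<P/2$, so $\vartheta(\ell)<\pi$.
- For the circle, $g=\sin s$ and $\mathcal E=4\ell<8$.

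Hence $T(0)=e_1$, and (10) gives $g'(\ell)=cC>0$ and $n(\ell)=hg(\ell)$.

Next, $\kappa$ has no zero in $[0,\ell]$. Otherwise the curve is wavelike, and $P/4\le\ell<P/2$ by (5). On $(P/4,P/2)$ both $A$ and $\vartheta$ increase, so $g'>0$ and $n'=\kappa g'<0$ there. By (8), $n>g$ at $P/4$, while $n\le g$ at $\ell$. So there is $s_1\in(P/4,\ell]$ with
$$g(s_1)=n(s_1)<\cosh(\Delta/4)<\cosh(\pi/4)<2,$$
where we used (6). By (9), $e^{i\phi(\pm s_1)}=1$.

Replace $\gamma|_{[-s_1,s_1]}$ by the horizontal segment joining its ends. The segment has curvature 1 and energy $2g(s_1)<4$. The removed arc has energy at least $\mathcal E_*/2>7$. This contradicts minimality.

Now (7) gives
$$(g'/\kappa^2)'=-g/\kappa^2\le0\quad\text{on }[0,\ell].$$
Since $g'(\ell)>0$, we get $g'>0$ throughout. So every minimiser is star-shaped, and part (a) gives uniqueness.

*The graph property.* Since $n'=\kappa g'$ does not change sign, $n$ is monotone on $[0,\ell]$, with $n(0)=0$ and $n(\ell)=hS$. If $h\ge0$, it follows that $0\le\omega<\pi/2$. By (9), $\phi=\omega-\arctan g\in(-\pi/2,\pi/2)$. So the minimiser is an even graph. ∎
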